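\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\def\ga{\gamma}
\def\ep{\epsilon}
\def\om{\omega}
\def\Si{\Sigma}
\def\pa{\partial}
\def\les{\lesssim}
\def\Lb{\underline{L}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\bH{\mathbf{H}}
\def\bL{\mathbf{L}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{remark}{Remark}

\begin{document}

\title{A single multiplier for the global behavior of\\ defocusing semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yang's theorem on defocusing semilinear wave equations in $\R^{1+d}$, $d\geq 3$, for its full range of powers and weights. Integrated local energy decay, decay of the energy flux and the $r$-weighted bound are all read off from one inequality on a time slab. It comes from replacing the weight $r$ of the $r$-weighted energy method by $2r+1+\frac12|t-r|$. Scattering follows by counting time intervals. The proof uses no hierarchy of estimates, no dyadic sequence and no nonlinear continuity argument.
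\end{abstract}

\section{Introduction}

This paper concerns the long time behavior of real valued solutions of
\begin{equation}\label{eq:NLW}
\Box\phi=-\pa_t^2\phi+\Delta\phi=|\phi|^{p-1}\phi,\qquad (\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1)
\end{equation}
in $\R^{1+d}$, where $d\geq3$ and $1<p\leq\frac{d+2}{d-2}$.

Finite energy data give global solutions, by Ginibre-Velo \cite{GV85} for subcritical $p$ and by Shatah-Struwe \cite{SS} for critical $p$. The classical sources of decay are the inequality of Morawetz \cite{Mor} and the conformal energy. The latter was used by Strauss \cite{Strauss}, Ginibre-Velo \cite{GV87} and Hidano \cite{Hidano}, and it requires the energy density of the data to be integrable against $|x|^2$.

Yang \cite{Yang} lowered both this weight and the power $p$ by adapting the method of Dafermos-Rodnianski \cite{DR}. He first derives a local energy estimate from a multiplier $f(r)\pa_r$. He then applies $r^\ga(\pa_t+\pa_r)$, for two values of $\ga$, on regions bounded by null cones. The flux decay is extracted by a dyadic pigeonhole argument, an interpolation and two successive decay estimates. For superconformal $p$, his spacetime bound comes from a continuity argument in mixed norms.

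The closest later work is the inward/outward energy theory of Shen \cite{Shen3, ShenD}. It gives Morawetz estimates with the weight $(t+r)^\ga$, $0<\ga<1$, and scattering under weaker decay of the data, for $p\geq\frac{d+3}{d-1}$ and $d\leq9$. Li-Shen \cite{LiShen} studied subconformal powers, again with $\ga<1$, and obtained scattering for radial data. Wei-Yang \cite{WY} found multipliers suited to $d=2$. These results do not contain the estimates of \cite{Yang} with $\ga>1$, and we know of no later proof of his full theorem.

Our aim is to show that, once the weight is chosen well, all the decay estimates of \cite{Yang} follow from a single integration by parts.

\subsection{Statement of the main results}

Write $x=r\om$ with $|\om|=1$, and put
\[
u=\tfrac{t-r}{2},\quad v=\tfrac{t+r}{2},\quad L=\pa_t+\pa_r,\quad \Lb=\pa_t-\pa_r,\quad y_+=1+|y|.
\]
The spacetime gradient is $\pa$ and the angular gradient is $\nabb=r^{-1}\nabla_\om$. The energy density and the weighted energy of the data are
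\[
e=|\pa\phi|^2+\tfrac{2}{p+1}|\phi|^{p+1},\qquad \cE_\ga=\int_{\R^d}r_+^\ga\, e(0,x)\,dx .
\]
Let $\cH_\tau=\{u=\tau,\ r\geq2,\ t\geq0\}$, and define
\begin{align*}
\Si_\tau&=\cH_\tau, & \cD_\tau&=\{t\geq0,\ u\leq\tau\} &&\text{if }\tau<-1,\\
\Si_\tau&=\cH_\tau\cup\{t=2\tau+2,\ r\leq2\}, & \cD_\tau&=\{t\geq2\tau+2,\ u\geq\tau\} &&\text{if }\tau\geq-1.
\end{align*}
The energy flux is
\[
E(\Si_\tau)=\int_{\Si_\tau\setminus\cH_\tau}e\,dx+\int_{\cH_\tau}\Big(|L\phi|^2+|\nabb\phi|^2+\tfrac{2}{p+1}|\phi|^{p+1}\Big)r^{d-1}dv\,d\om .
\]
Finally, $s_p=\frac d2-\frac2{p-1}$, $\bH^s=\dot H^s\times\dot H^{s-1}$, and $\bL(t)$ is the free wave group, which is unitary on $\bH^s$. Constants implied by $\les$ depend only on $d$, $p$, $\ep$ and the weight exponent.

\begin{Thm}[Yang \cite{Yang}]\label{thm:main}
Let $d\geq3$, $1<p\leq\frac{d+2}{d-2}$, $\ep>0$ and $\cE_0<\infty$. Then \eqref{eq:NLW} has a global solution $\phi$ with the following properties.
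\begin{itemize}
\item[(i)] For every such $p$,
\begin{equation}\label{eq:ILE}
\iint_{\R^{1+d}}\frac{|\pa\phi|^2+r_+^{-2}\phi^2}{r_+^{1+\ep}}+\frac{|\phi|^{p+1}+|\nabb\phi|^2}{r}\,dxdt\les\cE_0 .
\end{equation}
\item[(ii)] If $p>\frac{d+1}{d-1}$ and $1<\ga_0<\min\{2,\frac12(d-1)(p-1)\}$, then for all $\tau\in\R$
\begin{equation}\label{eq:flux}
E(\Si_\tau)+\iint_{\cD_\tau}\frac{|\pa\phi|^2+r_+^{-2}\phi^2}{r_+^{1+\ep}}+\frac{|\phi|^{p+1}+|\nabb\phi|^2}{r}\,dxdt\les\tau_+^{-\ga_0}\cE_{\ga_0},
\end{equation}
and
\begin{equation}\label{eq:rw}
\iint_{t\geq0}r^{\ga_0-d}\big|L(r^{\frac{d-1}2}\phi)\big|^2+r^{\ga_0-1}|\nabb\phi|^2+v_+^{\ga_0-1}|\phi|^{p+1}\,dxdt\les\cE_{\ga_0}.
\end{equation}
\item[(iii)] Suppose that $\frac{1+\sqrt{d^2+4d-4}}{d-1}<p<\frac{d+2}{d-2}$, that
\[
\max\Big\{\frac4{p-1}-d+2,\,1\Big\}<\ga_0<\min\Big\{2,\,\frac12(d-1)(p-1)\Big\},
\]
and that $\cE_{\ga_0}<\infty$. Then
\begin{equation}\label{eq:Lq}
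\|\phi\|_{L^{\frac{(d+1)(p-1)}2}(\R^{1+d})}\leq C(d,p,\ga_0,\cE_{\ga_0}),
\end{equation}
and there are $(\phi_0^\pm,\phi_1^\pm)\in\bH^{s_p}\cap\bH^1$ such that
\[
\lim_{t\to\pm\infty}\big\|(\phi(t),\pa_t\phi(t))-\bL(t)(\phi_0^\pm,\phi_1^\pm)\big\|_{\bH^s}=0,\qquad s_p\leq s\leq1 .
\]
\end{itemize}
\end{Thm}

\begin{remark}
In \cite{Yang} the last weight in \eqref{eq:rw} is $v_+^{\ga_0-1-\ep}$. Our proof has no such loss, and in fact gives the weight $v_+^{\ga_0}/r$. As in \cite{Yang}, part (ii) is stated in the future, and its analogue in the past follows by reversing time.
\end{remark}

\begin{remark}
The multiplier identity below is an inequality for every solution of finite energy, in every dimension. The computations of \cite{Yang} treat the solution as regular, and the approximation in \cite{ShenD} needs $|\phi|^p\in L^1_{t,\mathrm{loc}}L^2_x$. The last part of Section \ref{sec:pre} supplies this justification and is independent of the main argument.
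\end{remark}

The idea of the proof is as follows. The multiplier $r^\ga L$ works because $rL(r^\ga)\leq\ga r^\ga$ and $\Lb(r^\ga)<0$. Since $Lu=0$, both properties survive when a nonnegative function of $u$ with small slope is added to $r$. We use
\begin{equation}\label{eq:rho}
\rho=2r+u_+,\qquad L\rho=2,\qquad \Lb\rho\leq-1,\qquad \rho\geq\max\{2r,u_+,v_+\}.
\end{equation}
Unlike $r$, this weight grows in time everywhere, so no further argument is needed to turn weights into decay. Moreover, the bulk term of $\rho^\ga L$ absorbs the errors made by a small multiple of $u_+^\ga\Lb$, which supplies the remaining derivative.

We have not seen this weight used before, but it has close relatives. The fractional Morawetz field $v^\ga L+|u|^\ga\Lb$ of Lindblad-Sterbenz \cite{LS} has the same size, but for subconformal $p$ it gives the potential energy the wrong sign near $r=0$. Products of powers of $r$ with functions of $u$ appear in \cite{MR, MS, MWY}. The balance laws \eqref{eq:balance} are the differential form of Shen's flux formulas. The sign condition on $\ga$, the deduction of \eqref{eq:Lq} from \eqref{eq:rw} for subconformal $p$, and the choice of Strichartz spaces are taken from \cite{Yang}. Counting intervals is a standard device, used for instance by Bourgain \cite{Bourgain}.

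Section \ref{sec:pre} collects standard tools and the energy identities. Section \ref{sec:main} proves the main inequality and part (i). Parts (ii) and (iii) are deduced in Sections \ref{sec:flux} and \ref{sec:scat}.

\section{Preliminaries and energy method}\label{sec:pre}

Set $F(\phi)=|\phi|^{p-1}\phi$ and
\[
\beta=\tfrac{(d-1)(p-1)}2,\quad \kappa=\min\{2,\beta\},\quad Q=\tfrac{2(d+1)}{d-1},\quad Q'=\tfrac{2(d+1)}{d+3},\quad Q^*=\tfrac{2(d+1)}{d-2}.
\]
For a time interval $I$ we write $L^k(I)$ for $L^k(I\times\R^d)$, and put
\[
Z(I)=\|\phi\|_{L^{Q^*}(I)}+\big\||\nabla|^{-\frac12}\pa\phi\big\|_{L^Q(I)} .
\]
Besides Hardy's inequalities, we quote three standard results, all of which are also used in \cite{Yang}.

\smallskip\noindent
\emph{Strichartz estimates} \cite{GV95}. For $t_0\in I$ and $1<k\leq Q'$,
\begin{align}
Z(I)&\les\|\pa\phi(t_0)\|_{L^2_x}+\big\||\nabla|^{\frac12}\Box\phi\big\|_{L^{Q'}(I)},\label{eq:S1}\\
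\Big\|\int_I\bL(-t)(0,G(t))\,dt\Big\|_{\bH^\sigma}&\leq C_{d,k}\|G\|_{L^k(I)},\qquad\sigma=\tfrac{d+4}2-\tfrac{d+1}k.\label{eq:S2}
\end{align}
\emph{The fractional chain rule} \cite{CW, Taylor}. Combined with H\"older's inequality in time, it gives
\begin{equation}\label{eq:chain}
\big\||\nabla|^{\frac12}F(\phi)\big\|_{L^{Q'}(I)}\les\big\||\phi|^{p-1}\big\|_{L^{\frac{d+1}2}(I)}Z(I).
\end{equation}
\emph{The Cauchy theory} \cite{GV85, SS}. Compactly supported data in $H^1\times L^2$ give a unique global solution with $(\phi,\pa_t\phi)\in C(\R;H^1\times L^2)$ and $Z(I)<\infty$ for bounded $I$. When $d=3$, also $\phi\in L^5_{t,\mathrm{loc}}L^{10}_x$. The energy is conserved and the speed of propagation is at most one.

\subsection*{Energy identities}

For now let $\phi$ be a $C^2$ solution with compact spatial support. Integrating $\pa_te=2\operatorname{div}(\pa_t\phi\,\nabla\phi)$ over $\cD_\tau\cap\{t\leq T\}$, for $T\geq\max\{0,2\tau+2\}$, gives the usual identity
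\begin{equation}\label{eq:energy}
E(\Si_\tau\cap\{t\leq T\})=
\begin{cases}
\int_{r\leq T-2\tau}e(T)\,dx,&\tau\geq-1,\\[3pt]
\int_{r\geq2|\tau|}e(0)\,dx-\int_{r\geq T+2|\tau|}e(T)\,dx,&\tau<-1.
\end{cases}
\end{equation}

With $c_d=\frac{(d-1)(d-3)}4\geq0$, the function $\psi=r^{\frac{d-1}2}\phi$ solves
\begin{equation}\label{eq:psi}
L\Lb\psi+r^{-2}(c_d-\Delta_\om)\psi+r^{-\beta}F(\psi)=0 .
\end{equation}
Define nonnegative functions of $(t,r)$ by
\[
A=\int|L\psi|^2d\om,\quad B=\int|\Lb\psi|^2d\om,\quad
W_1=\int\frac{|\nabla_\om\psi|^2+c_d\psi^2}{r^2}\,d\om,\quad W_2=\frac2{p+1}\int\frac{|\psi|^{p+1}}{r^{\beta}}\,d\om,
\]
and let $W=W_1+W_2$. Thus $W\gtrsim\int(|\nabb\phi|^2+|\phi|^{p+1})r^{d-1}d\om$. Multiplying \eqref{eq:psi} by $2L\psi$ and by $2\Lb\psi$, and integrating over the sphere, we get
\begin{equation}\label{eq:balance}
\Lb A+LW=-M,\qquad LB+\Lb W=M,\qquad\text{where }\ M=\frac{2W_1+\beta W_2}r\geq\frac{\kappa W}r .
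\end{equation}

\begin{Lem}\label{lem:mult}
Let $a\geq b\geq0$ be locally Lipschitz functions of $(t,r)\in[0,\infty)^2$, and put
\[
K=-(\Lb a)A-(Lb)B+(a-b)M-(La+\Lb b)W .
\]
Then for $T\geq0$
\begin{equation}\label{eq:mult}
\int_0^\infty\big[aA+bB+(a+b)W\big]\,dr\,\Big|_{t=0}^{t=T}+\int_0^T\!\!\int_0^\infty K\,drdt\leq0 .
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:balance}, $\Lb(aA+bW)+L(aW+bB)+K=0$. Integrate over $0\leq t\leq T$, $r\geq0$. The only term besides those in \eqref{eq:mult} is the time integral of $aA-bB-(a-b)W$ on the axis. There $A=B$, since $\pa_t\psi=0$, and $W=0$, since $c_3=0$. So this term is nonnegative.
\end{proof}

We use two forms of Hardy's inequality, in which $h=h(r)\geq0$:
\begin{align}
\int_{\R^d}h\,r^{-2}f^2\,dx&\leq4\int_{\R^d}h\,|\pa_rf|^2dx&&\text{for nondecreasing $h$ and $f\in\dot H^1$},\label{eq:H1}\\
\int_{\R^d}h\,(e+r^{-2}\phi^2)\,dx&\les\int_0^\infty h\,(A+B+W)\,dr&&\text{for nonincreasing $h$}.\label{eq:H2}
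\end{align}
By superposition it is enough to take $h=\mathbf 1_{r>R}$ and $h=\mathbf 1_{r<R}$, respectively. Then \eqref{eq:H1} is Hardy's inequality outside a ball. For \eqref{eq:H2}, use $\int_0^Rr^{-2}\psi^2dr\leq4\int_0^R|\pa_r\psi|^2dr$, which holds as $\psi|_{r=0}=0$, and $r^{\frac{d-1}2}\pa_r\phi=\pa_r\psi-\frac{d-1}{2r}\psi$.

\subsection*{General finite energy solutions}

Given general data, cut them off smoothly to $r\leq2N$, leaving them unchanged for $r\leq N$. By \eqref{eq:H1} this increases $\cE_\ga$ by at most a constant factor. The resulting solutions $\phi^N$ agree on $\{r+|t|<N\}$ with all later ones, and so define the global solution $\phi$. It therefore suffices to prove \eqref{eq:ILE}--\eqref{eq:Lq} for compactly supported data.

For such data fix $T$, and let $\phi_n=j_n*\phi$, where $j_n$ is a spatial mollifier at scale $1/n$. Then $\phi_n\in C^2$ and
\[
\Box\phi_n=F(\phi_n)+G_n,\qquad G_n=\big(j_n*F(\phi)-F(\phi)\big)+\big(F(\phi)-F(\phi_n)\big).
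\]
Hence \eqref{eq:energy} and \eqref{eq:mult} hold for $\phi_n$ on $[0,T]$, up to errors bounded by a multiple, independent of $n$, of
\[
\int_0^T\!\!\int|G_n|\,\big(|\pa\phi_n|+r^{-1}|\phi_n|\big)\,dxdt .
\]
This tends to zero. If $d=3$, then $G_n\to0$ in $L^1_tL^2_x$ and the other factor is bounded in $L^\infty_tL^2_x$. If $d\geq4$, we use a commutator estimate in the manner of \cite{CET}. The bound $Z([0,T])<\infty$ and the compact support show that $|\phi|^{p-1}$ and $|\phi_n|^{p-1}$ are bounded in $L^{\frac{d+1}2}$. Since $\|j_n*f-f\|_{L^k}\les n^{-1/2}\||\nabla|^{1/2}f\|_{L^k}$, \eqref{eq:chain} and H\"older's inequality give $\|G_n\|_{L^{Q'}}=O(n^{-1/2})$. Next, $n^{-1/2}|\nabla|^{1/2}j_n*{}$ is uniformly bounded on $L^Q$ and tends to zero on test functions, so $\|\pa\phi_n\|_{L^Q}=o(n^{1/2})$. The same holds for $r^{-1}\phi_n$ by Hardy's inequality in $L^Q$, because $Q<d$.

Sections \ref{sec:main} and \ref{sec:flux} use the equation only through \eqref{eq:energy} and \eqref{eq:mult}. They thus yield \eqref{eq:ILE}--\eqref{eq:rw} for $\phi_n$ on $0\leq t\leq T$, up to $o(1)$. As $n\to\infty$ the right sides converge and the left sides are lower semicontinuous; for the flux, note that the traces on $\cH_\tau$ converge in $L^2$. We then let $T\to\infty$. So in those two sections we may argue as if $\phi$ were $C^2$ with compact spatial support.

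\section{The weighted estimate and integrated local energy decay}\label{sec:main}

The theorem becomes stronger as $\ep$ decreases, so we assume $\ep\leq1$. Recall $\rho$ from \eqref{eq:rho}.

\begin{Prop}\label{prop:main}
If $\ga=0$ or $1\leq\ga<\kappa$, then
\begin{equation}\label{eq:main}
\sup_{t\geq0}\int_0^\infty u_+^\ga(A+B+W)\,dr+\int_0^\infty\!\!\int_0^\infty\frac{u_+^\ga}{r_+^{1+\ep}}(A+B)+\ga\rho^{\ga-1}A+\frac{\rho^\ga}rW\,drdt\les\cE_\ga .
\end{equation}
\end{Prop}

\begin{proof}
Let $w=r_+^{-\ep}$ and $\delta=\frac{\kappa-\ga}{20}\leq\frac1{10}$. Apply Lemma \ref{lem:mult} with
\[
a=(1-\delta w)\rho^\ga,\qquad b=\delta(1+w)u_+^\ga .
\]
Note that $a-b\geq(1-3\delta)\rho^\ga$, that $b\geq\delta u_+^\ga$, and that $-w'=|w'|=\ep r_+^{-1-\ep}\leq r^{-1}$. By \eqref{eq:rho},
\begin{align*}
-\Lb a&\geq\tfrac12\ga\rho^{\ga-1}+\delta|w'|u_+^\ga, &
La&\leq2\ga\rho^{\ga-1}+\delta|w'|\rho^\ga\leq(\ga+\delta)\rho^\ga/r,\\
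-Lb&=\delta|w'|u_+^\ga, &
\Lb b&\leq2\delta\ga u_+^{\ga-1}+\delta|w'|u_+^\ga\leq3\delta\rho^\ga/r .
\end{align*}
The last step uses $\ga u_+^{\ga-1}\leq\ga\rho^{\ga-1}$, which holds for $\ga=0$ and for $\ga\geq1$. Since $M\geq\kappa W/r$ and $(1-3\delta)\kappa-\ga-4\delta\geq10\delta$, we obtain
\[
K\geq\delta|w'|u_+^\ga(A+B)+\tfrac12\ga\rho^{\ga-1}A+10\delta\,\frac{\rho^\ga}rW .
\]
At $t=0$ we have $a,b\les r_+^\ga$. So the initial term in \eqref{eq:mult} is $\les\int r_+^\ga(e(0)+r^{-2}\phi_0^2)\,dx$, and this is $\les\cE_\ga$ by \eqref{eq:H1}.
\end{proof}

Take $\ga=0$ in \eqref{eq:main} and $h=r_+^{-1-\ep}$ in \eqref{eq:H2}. This gives \eqref{eq:ILE} on $t\geq0$, and reversing time completes the proof of (i).

\section{The $r$-weighted bound and the decay of the flux}\label{sec:flux}

Now take $\ga=\ga_0$ in \eqref{eq:main}. Since $r,v_+\leq\rho$ and $\ga_0>1$, its last two terms give \eqref{eq:rw} at once.

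For \eqref{eq:flux}, observe that $\rho\geq u_+\geq\frac12\tau_+$ on $\cD_\tau$. So the last term of \eqref{eq:main} bounds the integral of $r^{-1}(|\phi|^{p+1}+|\nabb\phi|^2)$ over $\cD_\tau$ by a multiple of $\tau_+^{-\ga_0}\cE_{\ga_0}$. It remains to bound the flux and the local energy.

If $\tau\geq-1$, the time slices of $\cD_\tau$ are the balls $r\leq t-2\tau$. By \eqref{eq:energy}, \eqref{eq:H2} and the first term of \eqref{eq:main},
\[
E(\Si_\tau)\les\sup_{t\geq2\tau+2}\int_0^{t-2\tau}(A+B+W)\,dr\les\tau_+^{-\ga_0}\cE_{\ga_0}.
\]
The local energy is bounded by the spacetime integral in \eqref{eq:main}, after using \eqref{eq:H2} with $h=r_+^{-1-\ep}\mathbf 1_{r\leq t-2\tau}$.

If $\tau<-1$, then \eqref{eq:energy} and \eqref{eq:H1} give
\[
E(\Si_\tau)+\sup_{t\geq0}\int_{r\geq t+2|\tau|}(e+r^{-2}\phi^2)\,dx\les\int_{r\geq2|\tau|}e(0)\,dx\leq\tau_+^{-\ga_0}\cE_{\ga_0}.
\]
This also bounds the local energy, because on $\cD_\tau$ we have $r_+^{-1-\ep}\leq(1+t)^{-1-\ep}$, which is integrable in $t$. Part (ii) is proved.

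\section{Proof of the scattering results}\label{sec:scat}

Assume the hypotheses of (iii), and put
\[
\cE=\cE_{\ga_0},\qquad q=\tfrac{(d+1)(p-1)}2,\qquad m=\min\{q,p+1\}.
\]
Then $p<q<Q^*$, because $\frac{d+1}{d-1}<p<\frac{d+2}{d-2}$. Moreover $1<m/p\leq Q'$, since $q/p$ increases with $p$, $(p+1)/p$ decreases, and both equal $Q'$ at $p=\frac{d+3}{d-1}$. We will prove
\begin{equation}\label{eq:goal}
\|\phi\|_{L^m(\R)}+\|\phi\|_{L^q(\R)}+\big\||\nabla|^{\frac12}F(\phi)\big\|_{L^{Q'}(\R)}\leq C(d,p,\ga_0,\cE),
\end{equation}
which contains \eqref{eq:Lq}. We first check that this is enough.

\begin{Prop}
If \eqref{eq:goal} holds, then $\phi$ scatters in $\bH^s$ for $s_p\leq s\leq1$.
\end{Prop}

\begin{proof}
By Duhamel's formula,
\[
\bL(-t)(\phi(t),\pa_t\phi(t))=(\phi_0,\phi_1)-\int_0^t\bL(-t')(0,F(\phi))\,dt' .
\]
By \eqref{eq:S2} with $k=Q'$ and $G=|\nabla|^{1/2}F(\phi)$, the integral converges in $\bH^1$ as $t\to\pm\infty$. By \eqref{eq:S2} with $k=m/p$ and $G=F(\phi)$, it converges in $\bH^\sigma$, where
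\[
\sigma=\tfrac{d+4}2-\tfrac{(d+1)p}m\leq\tfrac{d+4}2-\tfrac{(d+1)p}q=s_p .
\]
So it converges in $\bH^s$ for all $s_p\leq s\leq1$. The data lie in these spaces too. Indeed, the lower bound on $\ga_0$ gives $1-s_p<\ga_0/2<1$, and we may apply the dual Hardy inequality $\|g\|_{\dot H^{-\alpha}}\les\||x|^\alpha g\|_{L^2}$, $0\leq\alpha<d/2$, with $\alpha=1-s$ and $g=\nabla\phi_0,\phi_1$. Since $\bL(t)$ is unitary, the claim follows.
\end{proof}

We turn to \eqref{eq:goal}. By weak compactness it passes from the solutions $\phi^N$ to $\phi$, so we may assume that the data are compactly supported.

First we show that $\iint|\phi|^m\les1+\cE$. By symmetry it is enough to consider $t\geq0$. If $m=p+1$, this is part of \eqref{eq:rw}. Otherwise $m=q<p+1$, and
\[
|\phi|^q\leq v_+^{\ga_0-1}|\phi|^{p+1}+v_+^{-\lambda},\qquad\lambda=\frac{(\ga_0-1)q}{p+1-q}.
\]
The condition $\ga_0>\frac4{p-1}-d+2$ says exactly that $\lambda>d+1$. So the last term is integrable, and \eqref{eq:rw} again applies.

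Next, by \eqref{eq:S1}, \eqref{eq:chain} and conservation of energy, every bounded interval $I$ satisfies
\[
Z(I)\leq C_0\cE^{\frac12}+C_0\|\phi\|_{L^q(I)}^{p-1}Z(I),\qquad Z(I)<\infty .
\]
Define $\eta$ by $C_0\eta^{p-1}=\frac12$. Then $Z(I)\leq2C_0\cE^{1/2}$ whenever $\|\phi\|_{L^q(I)}\leq\eta$.

The $L^q$ norm on $[-T,T]$ is finite, since $m\leq q<Q^*$. So we can cut $[-T,T]$ into consecutive intervals $I_1,\dots,I_{J+1}$ on which this norm equals $\eta$, except that on the last one it is at most $\eta$. For $j\leq J$, H\"older's inequality gives
\[
\eta=\|\phi\|_{L^q(I_j)}\leq\|\phi\|_{L^m(I_j)}^\theta\big(2C_0\cE^{\frac12}\big)^{1-\theta},\qquad\frac1q=\frac\theta m+\frac{1-\theta}{Q^*},\quad0<\theta\leq1 .
\]
Thus each of these $J$ intervals carries a definite amount of $\iint|\phi|^m$, and
\[
J\les(1+\cE)^{1+\frac{m(1-\theta)}{2\theta}}
\]
uniformly in $T$. Summing over the intervals bounds $\|\phi\|_{L^q(\R)}$ and $Z(\R)$, and then \eqref{eq:chain} bounds the last term of \eqref{eq:goal}. This completes the proof of Theorem \ref{thm:main}. \qed

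\end{document}
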